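\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\Z{\mathbb Z}
\newcommand\T{\mathbb T}
\newcommand\eps{\varepsilon}
\newcommand\avg[1]{\langle #1\rangle}
\newcommand\solid[1]{[\![#1]\!]}

\title{Poincar\'e without von Neumann: Robust Recurrence in General-Sum Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Replicator dynamics is Poincar\'e recurrent in zero-sum games with an interior equilibrium. The proof rests on a conservation law that, beyond $2\times2$ games, a small change of payoffs destroys. We show that recurrence can persist without it. For every $n$, there is an open set of $n\times n$ bimatrix games in which an open set of initial conditions stays away from the boundary forever, and almost all of these initial conditions are recurrent. Their time averages converge to a fully mixed Nash equilibrium at rate $O(1/T)$. This is sharp: a generic $m\times n$ game with $m\ne n$ has no recurrent interior orbit. More generally, when the number of degrees of freedom is even, robust recurrence occurs in polymatrix games exactly when no player holds more than half of them. It then also survives non-polymatrix perturbations. The orbits are confined by invariant tori of codimension one, which we construct in every even dimension.
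\end{abstract}

\section{Introduction}

Replicator dynamics is the standard model of selection in evolutionary game theory and the continuous-time form of Multiplicative Weights \cite{HS98}. In zero-sum games with an interior equilibrium it does not converge. Instead it is Poincar\'e recurrent: almost every orbit returns arbitrarily close to its starting point infinitely often \cite{PS14,MPP18}. Boone and Piliouras \cite{BP19} extended this to evolutionary games and to polymatrix games with self-loops.

These results have two ingredients. The first is conservation of volume in the space of cumulative payoffs. It is cheap, since it holds in every normal-form game. The second is boundedness of orbits, which comes from the conservation of a weighted sum of Kullback-Leibler divergences. That law requires exact algebraic relations between the players' payoffs. Except in the $2\times2$ case, games that satisfy these relations form a set of measure zero.

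This leaves a basic question. \emph{Is recurrence an artifact of exactly opposed interests, or can it survive an arbitrary small error in the payoffs?} There are reasons to expect the former. Mixed equilibria are never asymptotically stable \cite{EA83,Flokas20}. For fictitious play, cyclic convergence to an equilibrium in which both players use more than two actions is non-generic \cite{KS98}. And once the conservation law is gone, nothing evident stops an orbit from drifting to the boundary.

\medskip\noindent{\bf Our results.}
We prove that recurrence is robust in games of arbitrarily large size. Let $d_i+1$ be the number of actions of player $i$, and let $d=\sum_i d_i$. If $d$ is even and $d_i\le d/2$ for all $i$, then there is an open set of games, each of which has an open invariant set of mixed profiles bounded away from the boundary (Theorem~\ref{main}). In that set no action dies out and almost every orbit is recurrent. For polymatrix games the condition $d_i\le d/2$ is necessary (Proposition~\ref{unbalanced}). In particular, robust recurrence occurs in $m\times n$ games if and only if $m=n$. In those games, learning finds a fully mixed Nash equilibrium on time average (Corollary~\ref{bimatrix}).

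We replace the conservation law by a barrier, an invariant torus of codimension one. Kolmogorov-Arnold-Moser (KAM) theory makes such a torus persistent, provided that it belongs to a family whose frequencies vary in a non-degenerate way. The difficulty is to find such a family in a game. Generic tori of an integrable zero-sum flow have at most half the dimension of the space, and a game offers only finitely many parameters. We obtain the missing frequencies from the slow drift that a general-sum perturbation creates, and arrange this drift into nested cycles. Their non-degeneracy follows from the fact that the period function of the Toda oscillator satisfies no algebraic differential equation.

The theorem is an existence result. Its open sets are small and not explicit, and the recurrent region need not be the whole interior. The case of odd $d$, which requires at least three players in a balanced format, is not treated.

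\section{Related work}

\noindent{\bf Recurrence and volume preservation.}
The invariant of zero-sum evolutionary dynamics goes back to \cite{AL84}, and volume preservation in two-population games to \cite{EA83}. Recurrence was proved for networks of zero-sum games in \cite{PS14}, for regularized learning in \cite{MPP18}, for games with self-loops in \cite{BP19}, and for harmonic games in \cite{LMP24,LMPPP24}. All of these use a constant of motion. See \cite{YCS26} for recent work on conservative four-strategy games, and \cite{ALM26} for an account of how little is known outside such structured classes. To our knowledge, no open set of bimatrix games larger than $2\times2$ was known to have an open set of bounded interior orbits.

\medskip\noindent{\bf Game dynamics as physics.}
Zero-sum learning is Hamiltonian \cite{Hof96,BaP19}. The work closest in spirit to ours is that of Hofbauer \cite{Hof96}, who compared general bimatrix dynamics with Hamiltonian systems and studied stability and bifurcations of interior equilibria. The conjecture that an isolated stable interior equilibrium forces a rescaled zero-sum game \cite{HS03} is a different question from ours, since our tori need not enclose the equilibrium.

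\medskip\noindent{\bf Game dynamics as dynamical systems.}
Recurrent sets were proposed as a solution concept in \cite{PP19}. Single-population replicator dynamics can approximate arbitrary flows on invariant submanifolds of a larger game \cite{AFP21}. We need a barrier in the full state space instead.

The persistence of codimension-one tori in volume-preserving systems is due to Cheng and Sun \cite{CS90}, Xia \cite{Xia92} and Herman \cite{Yoc92}; see also \cite{BHS96}. The non-degeneracy condition is that of Pyartli and R\"ussmann \cite{Pya69,Rus01}. We include a proof of the quantitative version that we need. Averaging \cite{AKN06} and the Picard-Lefschetz formula \cite{AGV88} are classical tools.

\section{Preliminaries and definitions}

\subsection{Games and replicator dynamics}

Player $i\in\{1,\dots,N\}$ has actions $0,\dots,d_i$, with $d_i\ge1$, and plays a mixed strategy $x_i$. We call $(d_1,\dots,d_N)$ the \emph{format} and put $d=\sum_id_i$. The format is \emph{balanced} if $d_i\le d/2$ for all $i$.

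A \emph{game} is a normal-form game, to which each player may add a self-loop with an antisymmetric matrix, as in \cite{BP19}. The games of a given format form a finite-dimensional vector space. We write $u_{i,\alpha}(x)$ for the payoff of action $\alpha$ of player $i$. A game is \emph{polymatrix} if $u_{i,\alpha}(x)=\sum_{j\ne i}(A^{i,j}x_j)_\alpha$.

Replicator dynamics is $\dot x_{i,\alpha}=x_{i,\alpha}(u_{i,\alpha}-\sum_\beta x_{i,\beta}u_{i,\beta})$. The \emph{cumulative payoff coordinates} $y_{i,\alpha}=\ln(x_{i,\alpha}/x_{i,0})$ identify the interior of the strategy space with $\R^d$, and
\begin{equation}\label{rd}
\dot y_{i,\alpha}=u_{i,\alpha}(x)-u_{i,0}(x).
\end{equation}
This vector field is divergence-free for every game \cite[Theorem 2 and the remark after its proof]{BP19}.

\subsection{Topology of dynamical systems}

\paragraph{Traps.}
A \emph{trap} is a non-empty bounded open subset of $\R^d$ that is invariant under (\ref{rd}). In a trap, all action probabilities are bounded below. By Poincar\'e's theorem, almost every point of a trap is recurrent. By the Jordan-Brouwer theorem, an invariant embedded $(d-1)$-torus bounds a trap.

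\paragraph{Planar averages.}
Let $H$ be an analytic planar Hamiltonian with a non-degenerate local extremum. Near the extremum we use action-angle coordinates $(\varphi,K)$, where $K$ is the enclosed area and $\varphi\in\T=\R/\Z$. The frequency $\Omega(K)$ is the inverse of the period. The average of a function $f$ over an orbit is $\avg f(K)$. For analytic $f$, both $\avg f$ and $\Omega$ are analytic at $K=0$, and they depend analytically on parameters.

\paragraph{The Lotka-Volterra oscillator.}
Let $g(P)=e^P-1-P$ and, for $b>0$, let $h_b(P,Q)=b\,g(P)+g(Q)$. The flow is $\dot P=e^Q-1$, $\dot Q=-b(e^P-1)$. We write $J$ for its action and $\omega_b(J)=dh_b/dJ$ for its frequency, and we set
\[
\Phi_b(J)=\int_0^J J'\,\omega_b(J')\,dJ' .
\]
The Laplace transform of the period, as a function of the energy, is
\[
\iint e^{-sh_b}=\Gamma(s)(e/s)^s\,\Gamma(bs)(e/bs)^{bs}
\]
(see \cite{Rot85}). Stirling's series then shows that the period is $2\pi b^{-1/2}(1+(1+1/b)h/12+\cdots)$. Hence $\omega_b'(0)\ne0$.

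As $b\to0$, the function $h_b(P,\sqrt b\,Q)/b$ tends to the \emph{Toda oscillator} $g(P)+Q^2/2$. Accordingly, $b^{-3/2}\Phi_b(\sqrt b\,J)$ tends to the corresponding function $\Phi_*(J)$ of that oscillator, analytically in $\sqrt b$.

\section{Robust recurrence: Necessary and sufficient conditions}

\subsection{Unbalanced polymatrix games are generically not recurrent}

\begin{proposition}\label{unbalanced}
In an unbalanced format, for all polymatrix games outside a closed null set, every interior orbit converges to the boundary.
\end{proposition}

\begin{proof}
Let $d_i>d-d_i$. The vector $\dot y_i\in\R^{d_i}$ is an affine function of the $d-d_i$ free coordinates of the other players. Outside a proper algebraic set of games, the linear part and the constant term form a matrix of full column rank. The image is then an affine subspace that misses the origin. So some linear form satisfies $\ell(\dot y_i)\equiv1$, and $y(t)$ leaves every compact set.\qed
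\end{proof}

\subsection{Balanced formats are robustly recurrent}

\begin{theorem}\label{main}
In every balanced format with $d$ even, there is a polymatrix game with a neighborhood, in the space of all games, in which every game has a trap. Each of these games thus has an open set of interior initial conditions that remain bounded away from the boundary, almost all of which are recurrent.
\end{theorem}

The proof uses the following model on $\R^{2r+2}$, where $r\ge1$ and $\nu=3r+1$:
\begin{equation}\label{model}
\begin{aligned}
\dot p&=q, & \dot q&=-p+\eps^\nu\sum_{j=1}^r(e^{P_j}-1),\\
\dot P_j&=\eps^j(e^{Q_j}-1+\kappa_jq),\qquad & \dot Q_j&=-\eps^jb_j(e^{P_j}-1)-\beta_jp .
\end{aligned}
\end{equation}
A fast harmonic oscillator drives $r$ slow Lotka-Volterra oscillators and receives a weak feedback from them. The field is divergence-free. There are two key statements; the first is proved in Sections \ref{sec-actions} and \ref{sec-tori}.

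\begin{proposition}\label{robust}
For every $r\ge1$ there are parameters in (\ref{model}) and a compact set $S\subset\C^{2r+2}$ with the following property. Every divergence-free analytic field on $\R^{2r+2}$ that is holomorphic near $S$, and close enough to (\ref{model}) on $S$, has an invariant embedded $(2r+1)$-torus.
\end{proposition}

\begin{lemma}\label{embed}
In a balanced format with $d=2r+2$, the field (\ref{model}) is a limit, uniformly on compact subsets of $\C^d$, of fields (\ref{rd}) of polymatrix games written in suitable affine coordinates.
\end{lemma}

\begin{proof}
List the $d$ actions other than $0$, player by player, and pair the $l$-th with the $(l+d/2)$-th. By balance, partners belong to different players. Call one pair $(p,q)$. Each other pair can be ordered as $(P_j,Q_j)$ so that $P_j$ does not belong to the owner of $q$ and $Q_j$ does not belong to the owner of $p$. Then no derivative in (\ref{model}) involves a variable of the same player.

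On the right of (\ref{model}), replace $p$ and $q$ by $(e^{\eta p}-1)/\eta$ and $(e^{\eta q}-1)/\eta$. As $\eta\to0$ this converges to (\ref{model}). In the variables $w=(\eta p,\eta q,P,Q)$ it has the form
\[
\dot w_{i,\alpha}=\sum_{j\ne i}\sum_{\gamma\ge1}M_{i\alpha,j\gamma}(e^{w_{j,\gamma}}-1).
\]
For $\alpha,\gamma\ge1$ put $A^{i,j}_{\alpha,\gamma}=M_{i\alpha,j\gamma}/\delta$ and $A^{i,j}_{\alpha,0}=-\sum_\gamma M_{i\alpha,j\gamma}$, and let row $0$ vanish. With $y=w+\ln\delta$, equation (\ref{rd}) is the displayed equation with the $j$-th term divided by $1+\delta\sum_\gamma e^{w_{j,\gamma}}$. Let $\delta\to0$.\qed
\end{proof}

\begin{proof}[Theorem~\ref{main}]
If $d=2$, take Matching Pennies. Nearby games give planar Hamiltonian fields with a non-degenerate extremum, and hence have traps.

If $d\ge4$, Lemma~\ref{embed} gives a polymatrix game whose field lies in the neighborhood provided by Proposition~\ref{robust}. The fields of all nearby games lie there too, and they are divergence-free. Each has an invariant torus of codimension one, which bounds a trap.\qed
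\end{proof}

\begin{corollary}\label{bimatrix}
Let $m,n\ge2$. There is a non-empty open set of $m\times n$ bimatrix games with a trap if and only if $m=n$. This set can be chosen so that, from every point of the trap, the time average of the strategies converges to a fully mixed Nash equilibrium at rate $O(1/T)$.
\end{corollary}

\begin{proof}
The first claim combines Theorem~\ref{main} and Proposition~\ref{unbalanced}. For the second, the right side of (\ref{rd}) is an affine function $L(x)$, which is invertible for an open dense set of $n\times n$ games. The time average $\bar x(T)$ satisfies $L(\bar x(T))=(y(T)-y(0))/T=O(1/T)$. So it converges at that rate to the zero of $L$. The averages stay in a compact subset of the interior, so this zero is fully mixed. At that point all actions of a player earn the same payoff, so it is an equilibrium.\qed
\end{proof}

In particular, a random $n\times n$ game with Gaussian payoffs has a trap with positive probability.

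\section{Slow drift: Averaging and nested cycles}\label{sec-actions}

\subsection{Averaging with several time scales}

We work with formal power series in $\eps$ whose coefficients are real-analytic functions. An identity between such series means that their truncations satisfy it up to errors of arbitrarily high order. Integrals over level sets, and over the regions they bound, are understood in the same way.

A field $X$ is a \emph{cascade} in formal coordinates $(\varphi,A)$, with $\varphi\in\T^m$, if
\[
X\varphi_i=\eps^{n_i}(\Omega_i+O(\eps)),\qquad XA=O(\eps^{n_m+1}),\qquad n_1<\dots<n_m,
\]
where $\Omega_i$ is nowhere zero and does not depend on $\varphi_1,\dots,\varphi_i$. The next lemma is proved in Appendix~\ref{app-avg}.

\begin{lemma}\label{avg}
Let $X$ be a cascade.
\begin{itemize}
\item[(a)] For every series $f$ there are series $\bar f(A)$ and $u=\sum_l\eps^{n_m-n_l}u_l$ such that $Xu=\eps^{n_m}(f-\bar f)$, where $u_l$ does not depend on $\varphi_1,\dots,\varphi_{l-1}$. At $\eps=0$, $\bar f$ is the $\varphi$-average of $f$. If $f|_{\eps=0}$ does not depend on $\varphi_1,\dots,\varphi_i$, then $u_1,\dots,u_i$ are $O(\eps)$.
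\item[(b)] If $XA=\eps^nf$ with $n>n_m$, there is $A'=A+O(\eps)$ such that $XA'=\eps^nZ(A')$. At $\eps=0$, $Z$ is the $\varphi$-average of $f$.
\item[(c)] If moreover $A$ is a scalar, $X$ preserves volume, and the level sets of $A$ bound compact regions, then $Z=0$.
\end{itemize}
\end{lemma}

\subsection{The flow on actions}

Let $E(\zeta)=\sum_{l\ge0}\zeta^l/(l!)^2$, and define
\[
R=\frac{2\zeta E'}{E},\qquad U=4\zeta-2R,\qquad V=\frac{E(4\zeta)}{E(\zeta)^2}-1,\qquad W=V-R+\frac U4 .
\]
From $\ln E=\zeta-\frac14\zeta^2+\frac19\zeta^3-\frac{11}{192}\zeta^4+\cdots$ we get
\begin{equation}\label{series}
\begin{aligned}
U&=2\zeta^2-\tfrac43\zeta^3+\tfrac{11}{12}\zeta^4+\cdots,\\
V&=2\zeta-\tfrac32\zeta^2+\tfrac{11}9\zeta^3-\tfrac{283}{288}\zeta^4+\cdots,\\
W&=\tfrac29\zeta^3-\tfrac{85}{288}\zeta^4+\cdots.
\end{aligned}
\end{equation}
We parametrize the model by $b_j>0$, $t_j>0$ and $c_j\in\R$, setting $\beta_j=\sqrt{4\pi t_j}$ and $\kappa_j=-\beta_j(1+4c_j)$. Define
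\begin{equation}\label{psi}
\Psi_j(I,J)=-\frac{2\pi}{\beta_j}\Big[J\,(W+c_jU)(t_jI)+\Phi_{b_j}(J)\,V(t_jI)\Big].
\end{equation}

\begin{lemma}\label{actions}
The field $X$ of (\ref{model}) has formal coordinates $\theta_0,\dots,\theta_r\in\T$ and $I,J_1,\dots,J_r>0$ in which
\begin{gather*}
X\theta_0=\tfrac1{2\pi}+O(\eps),\qquad X\theta_j=\eps^j(\omega_{b_j}(J_j)+O(\eps)),\\
X(I,J_1,\dots,J_r)=\sum_{j=1}^r\eps^{\nu+2j}Z_j+O(\eps^{\nu+2r+1}).
\end{gather*}
Here $Z_j=(\partial_{J_j}\hat\Psi_j)\,\partial_I-(\partial_I\hat\Psi_j)\,\partial_{J_j}$ for a series $\hat\Psi_j(I,J_j)=\Psi_j(I,J_j)+O(\eps)$.
\end{lemma}

The proof is in Appendix~\ref{app-actions}. If the feedback preserved a Hamiltonian structure, the actions would be conserved to all orders. Here they drift, each pair $(I,J_j)$ on its own time scale.

\subsection{The drift can be arranged into nested cycles}

Put $K_0=I$ and $H_1=\Psi_1$. Suppose that $H_j(K_{j-1},J_j)$ has a non-degenerate local extremum at a point of its domain with positive coordinates. Let $(\varphi_j,K_j)$ be action-angle coordinates around it, with frequency $\Omega_j(K_j)$.

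Then $(\varphi_1,\dots,\varphi_j,K_j)$ are volume-preserving coordinates on a region of $(I,J_1,\dots,J_j)$-space. The level set $K_j=K$ is a $j$-torus that bounds a solid of volume $K$. Write $\avg f_j(K)$ for the average of $f$ over this torus, and define
\begin{equation}\label{next}
H_{j+1}(K,J)=\int_0^K\avg{\partial_I\Psi_{j+1}(\cdot,J)}_j(K')\,dK' .
\end{equation}

\begin{proposition}\label{tower}
The parameters $b_j,t_j,c_j$ can be chosen so that the following holds for every $j\le r$.
\begin{itemize}
\item[(i)] $H_j$ has an extremum as above.
\item[(ii)] The $2j+1$ analytic functions $1$, $\avg{\omega_{b_i}(J_i)}_j$ and $\avg{\Omega_i(K_i)}_j$, for $1\le i\le j$, are linearly independent.
\item[(iii)] For $t\in\{\frac12,2\}$, the functions $\avg{U'(tI)}_j$ and $\avg{V'(tI)}_j$ are positive at $0$. The two functions $G_{t,j}=\avg{W'(tI)}_j/\avg{U'(tI)}_j$ have non-zero derivatives of opposite signs at $0$.
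\end{itemize}
\end{proposition}

Condition (ii) is the one needed for KAM theory. Condition (iii) keeps the induction going. We use two lemmas, proved in Appendices \ref{app-first} and \ref{app-step}.

\begin{lemma}\label{first}
If $b_1=t_1=1$ and $c_1<0$ is close enough to $0$, then (i)--(iii) hold for $j=1$.
\end{lemma}

\begin{lemma}\label{step}
For every $D\ge1$ there is $\lambda$ such that
\[
H(k,J)=k\big((\lambda-k)J-\Phi_*(J)\big)
\]
has a non-degenerate local maximum with $k,J>0$ and the following properties. The functions $\avg{k^e}$ for $0\le e\le D$, $\avg{\Phi_*'(J)/J}$ and $\Omega$ are linearly independent, and $\avg k'(0)\ne0$.
\end{lemma}

\begin{proof}[Proposition~\ref{tower}]
Assume (i)--(iii) at level $j$. The span of the functions in (ii) has a basis $f_l(K)=K^{e_l}(1+O(K))$ with distinct exponents $e_l$. Take $\lambda$ from Lemma~\ref{step}, with $D\ge\max e_l$.

By (iii), we can choose $t=t_{j+1}\in\{\frac12,2\}$ with $G_{t,j}'(0)>0$. Write $b=b_{j+1}$ and $c=c_{j+1}$. Up to a constant factor, $H_{j+1}=J\,M(K)+\Phi_b(J)\,N(K)$, where $M(0)=N(0)=0$ and
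\[
M'=\avg{U'(tI)}_j\,(G_{t,j}+c),\qquad N'=\avg{V'(tI)}_j .
\]
Choose $c$ so that $M'(0)=-\lambda bN'(0)$. As $b\to0$, $M''(0)/2$ tends to a number $\mu>0$. Put $\rho=bN'(0)/\mu>0$. Then
\[
\frac{\sqrt b\,J\,M(\rho k)+\Phi_b(\sqrt b\,J)\,N(\rho k)}{\rho\, b^{3/2}N'(0)}\longrightarrow -H(k,J),
\]
uniformly on a complex neighborhood of the maximum of $H$. This gives (i) for small $b$.

In the rescaled variables, $\rho^{-e_l}f_l(\rho k)\to k^{e_l}$, and a multiple of $\omega_b$ tends to $\Phi_*'(J)/J$. After rescaling the area, their averages and a multiple of $\Omega_{j+1}$ therefore converge to linearly independent functions. This gives (ii).

Finally, for both values of $t$,
\[
G_{t,j+1}=G_{t,j}(0)+\rho\,G_{t,j}'(0)\avg k+O(\rho^2)
\]
as analytic functions of the rescaled area. Since $\avg k'(0)\ne0$, the two derivatives keep opposite signs. The positivity conditions persist because $\rho$ is small.\qed
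\end{proof}

\section{Invariant tori of codimension one}\label{sec-tori}

The frequencies of our tori are of very different sizes. We therefore need a KAM statement whose smallness condition is polynomial in the data. It is proved in Appendix~\ref{app-kam}.

\begin{lemma}\label{kam}
For every $m\ge2$ there are $L,\tau_0>0$ such that the following holds for $0<\tau\le\tau_0$. Let $X$ be an analytic divergence-free field on $\R^{m+1}$. Suppose that in some analytic coordinates on an open subset,
\[
\dot\varphi=\varpi(K)+f(\varphi,K),\qquad \dot K=g(\varphi,K),\qquad \varphi\in\T^m,\quad |K-K_*|<\tau .
\]
Suppose that $\varpi,f,g$ are holomorphic for $|\mathrm{Im}\,\varphi|<\tau$ and $|K-K_*|<\tau$, and that on this domain $|\varpi|\le1/\tau$ and $|f|,|g|\le\tau^L$. Suppose also that
\begin{equation}\label{twist}
\max_{0\le i<m}|k\cdot\varpi^{(i)}(K_*)|\ge\tau|k|\qquad\text{for all }k\in\R^m .
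\end{equation}
Then $X$ has an invariant topologically embedded $m$-torus.
\end{lemma}

\begin{proof}[Proposition~\ref{robust}]
Fix the parameters given by Proposition~\ref{tower}.

\emph{Step 1: the flow on actions.}
The field $Z^j=\sum_{i\le j}\eps^{\nu+2i}Z_i$ is divergence-free on $(I,J_1,\dots,J_j)$-space. We claim that $(\varphi_1,\dots,\varphi_j,K_j)$ can be corrected by $O(\eps)$ so that
\[
Z^j\varphi_i=\eps^{\nu+2i}(\Omega_i(K_i)+O(\eps)),\qquad Z^jK_j=0 .
\]
For $j=1$ this is Lemma~\ref{avg}(b,c).

Given the claim for $j$, the field $Z^{j+1}$ is a cascade with $A=(K_j,J_{j+1})$. Apply Lemma~\ref{avg}(b). At leading order, the $J$-component of the averaged field is $-\avg{\partial_I\Psi_{j+1}}_j=-\partial_KH_{j+1}$. Since the coordinates preserve volume, its $K$-component is the flux of $(\partial_J\Psi_{j+1})\partial_I$ through the torus $K_j=K$. By the divergence theorem and (\ref{next}), this flux is $\partial_JH_{j+1}$.

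So the averaged field is the Hamiltonian field of $H_{j+1}$. In its action-angle coordinates, $Z^{j+1}$ is a cascade with one more angle. Lemma~\ref{avg}(b,c) completes the induction.

\emph{Step 2: the full flow.}
By Lemma~\ref{actions} and Step~1, the field $X$ of (\ref{model}) is a cascade with $m=2r+1$ angles $\theta_0,\dots,\theta_r,\varphi_1,\dots,\varphi_r$ and the single action $K=K_r$. Rename the angles $\varphi_1,\dots,\varphi_m$. By Lemma~\ref{avg}(b,c) we may assume $XK=0$.

Write $X\varphi_i=\eps^{n_i}f_i$. Apply Lemma~\ref{avg}(a) to $f_i$, obtaining series $u_{il}$, and put
\[
\varphi_i'=\varphi_i-\sum_l\eps^{n_i-n_l}u_{il}.
\]
Then $X\varphi_i'=\varpi_i(K):=\eps^{n_i}\bar f_i(K)$. At $\eps=0$ the functions $\bar f_i$ are, up to constant factors, those in Proposition~\ref{tower}(ii). Their Wronskian is therefore non-zero at some small $K_*>0$.

The series $u_{il}$ does not depend on $\varphi_1,\dots,\varphi_{l-1}$, and it is $O(\eps)$ for $l\le i$. Hence
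\[
\eps^{n_k-n_i}\,\partial\varphi'_i/\partial\varphi_k=\delta_{ik}-\partial u_{ik}/\partial\varphi_k+O(\eps),
\]
and this matrix is unitriangular at $\eps=0$.

\emph{Step 3: truncation.}
Truncate all series at a high order. For small $\eps$, the map $\varphi\mapsto\varphi'$ has Jacobian determinant $1+O(\eps)$ and is homotopic to the identity. So it is a diffeomorphism of $\T^m$.

Its derivatives, and the inverse of its Jacobian matrix, are bounded by fixed negative powers of $\eps$. The exponents do not depend on the order of truncation. Hence there is $C>n_m$, also independent of that order, such that $(\varphi',K)$ are holomorphic coordinates on the domain of Lemma~\ref{kam} with $\tau=\eps^C$. The Wronskian condition gives (\ref{twist}) for small $\eps$.

Take the order of truncation so high that the errors $f,g$ are $O(\eps^{CL+1})$. Now fix a small $\eps$. The hypotheses of Lemma~\ref{kam} hold with $|f|,|g|\le\tau^L/2$. In the same coordinates, they then hold for every divergence-free field close enough to $X$ on the closure $S$ of that complex domain.\qed
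\end{proof}

\appendix

\section{Proof of Lemma~\ref{avg}}\label{app-avg}

(a) Let $f_0=f|_{\eps=0}$, and let $\mathsf E_l$ denote averaging over $\varphi_1,\dots,\varphi_l$. The function $\mathsf E_{l-1}f_0-\mathsf E_lf_0$ does not depend on $\varphi_1,\dots,\varphi_{l-1}$ and has mean zero in $\varphi_l$. So it equals $\Omega_l\,\partial u_l/\partial\varphi_l$ for a function $u_l$ that does not depend on those angles either. We take $u_l=0$ when the difference vanishes. Since $u_l$ involves no faster angle,
\[
X\sum_l\eps^{n_m-n_l}u_l=\eps^{n_m}\big(f_0-\mathsf E_mf_0+O(\eps)\big).
\]
Repeat with the remainder, order by order.

(b) Take $u$ from (a) and put $A'=A-\eps^{n-n_m}u$. Then
\[
XA'=\eps^n\bar f(A)=\eps^n\bar f(A')+O(\eps^{n+1}),
\]
and $X$ is still a cascade. Treat the remainder in the same way. Its order increases at each step.

(c) Suppose that the first non-zero coefficient of $Z$ is non-zero at some value. For a high truncation and small $\eps$, the field would be everywhere transverse to the corresponding level set. This is impossible, because its flux out of a compact region is zero.\qed

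\section{Proof of Lemma~\ref{actions}}\label{app-actions}

Write $X=X^0+\eps^\nu\sum_jY_j$, where $Y_j=(e^{P_j}-1)\partial_q$. Let $I=\pi(p^2+q^2)$, and let $\theta_0$ be the corresponding angle. Under $X^0$, the action $I$ is constant and each plane $(P_j,Q_j)$ is driven only by $(p,q)$. We call these planes the fibers over $(p,q)$.

\paragraph{Actions without feedback.}
Fix $j$ and drop it from the notation. Put $\sigma=\eps^j$ and $\alpha=\kappa\sigma$, and let
\[
a=e^{P-\alpha p},\qquad z=e^{Q-\beta q},\qquad B=e^{\beta q}.
\]
Along $X^0$,
\begin{equation}\label{az}
\dot a=\sigma a(zB-1),\qquad \dot z=-\sigma bz(ae^{\alpha p}-1),\qquad \dot B=-\beta pB .
\end{equation}
The average of $B$ over $\theta_0$ is $E(tI)$. Put $\hat B=B/E(tI)$ and $\hat z=zE(tI)$.

Treat $I$ as a parameter and apply Lemma~\ref{avg}(b) with the single angle $\theta_0$. At leading order, the averaged field is $\sigma$ times the Lotka-Volterra field in the variables $(\ln a,\ln\hat z)$. Pass to its action-angle coordinates and apply Lemma~\ref{avg}(b,c) on $\{I=\text{const}\}$. This gives series $\theta_j,J_j$ in $(p,q,P_j,Q_j)$ with
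\[
X^0J_j=0,\qquad X^0\theta_j=\eps^j(\omega_{b_j}(J_j)+O(\eps)).
\]
The flow of $X^0$ maps fibers to fibers and preserves their area. The area enclosed by a level curve of $J_j$ in a fiber is therefore a function of $(I,J_j)$. We replace $J_j$ by this area.

\paragraph{The feedback.}
Now $X^0$ is a cascade with angles $\theta_0,\dots,\theta_r$ and actions $A=(I,J_1,\dots,J_r)$, and $X^0A=0$. Lebesgue measure is invariant and projects to Lebesgue measure in $A$. Integrating the identity in Lemma~\ref{avg}(a) shows that $\bar f$ is the conditional Lebesgue average of $f$ given $A$.

Apply that lemma to $f=\sum_jY_jA$, and put $A'=A-\eps^{\nu-r}u$. Then
\[
XA'=\eps^\nu\sum_j\overline{Y_jA}\,(A')+O(\eps^{2\nu-r}),\qquad 2\nu-r=\nu+2r+1 .
\]
It remains to compute $\overline{Y_jA}$.

Let $l\ne j$. Given $(p,q)$, the fibers are independent. The average of $\partial_qJ_l$ over a level curve in its fiber is minus the $q$-derivative of the enclosed area, which is zero. Hence $\overline{Y_jJ_l}=0$.

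For the pair $(I,J_j)$, let $\solid f(I,J)$ be the integral of $f$ over the fiber disc of area $J$, averaged over $\theta_0$. Put $\psi=\solid{Y_jI}$. Then $\overline{Y_jI}=\partial_J\psi$. Apply the divergence theorem to $Y_j$ on the region $I_1\le I\le I_2$ bounded by $J_j=J$. This gives $\overline{Y_jJ_j}=-\partial_I\psi$. So it suffices to show that $\psi=\sigma^2(\Psi_j+O(\eps))$.

\paragraph{The stream function.}
The solid region is invariant under $X^0$, so $\solid{\dot f}=0$ for all $f$ and we may integrate by parts. We have $\psi=2\pi\solid{qae^{\alpha p}}$. Also, $qe^{\alpha p}$ is the time derivative of $(e^{\alpha p}-1)/\alpha=p+\alpha p^2/2+O(\sigma^2)$. By (\ref{az}),
\begin{align*}
\solid{qae^{\alpha p}}&=-\sigma\solid{a(zB-1)(p+\alpha p^2/2)}+O(\sigma^3),\\
\solid{azBp}&=\frac\sigma\beta\,\solid{azB\,\big(zB-1-b(ae^{\alpha p}-1)\big)},\\
\solid{ap}&=-\solid{a\dot q}=\sigma\solid{qa(zB-1)}.
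\end{align*}
Therefore $\psi=-2\pi\sigma^2(\Lambda+O(\eps))$, where
\[
\Lambda=\frac1\beta\solid{azB(zB-1-b(a-1))}-\solid{qa(zB-1)}+\frac\kappa2\solid{p^2a(zB-1)}
\]
is evaluated at $\eps=0$.

At $\eps=0$, the disc is a sublevel set of $h=h_b(\ln a,\ln\hat z)$ and does not depend on $\theta_0$. Since $a-1$ and $\hat z-1$ are multiples of the partial derivatives of $h$, we have
\[
\iint(a-1)F(\hat z)=\iint(\hat z-1)F(a)=0
\]
for every function $F$. In particular $\iint a=\iint\hat z=\iint a\hat z=J$.

Write $h_Q=\hat z-1$ for the partial derivative in the second variable. By Green's formula, $\oint h_Q^2\,dt=\iint h_{QQ}=J$. Integrating over the energy gives $\iint(\hat z-1)^2=\Phi_b(J)$. In the same way, $b\iint(a-1)^2=\Phi_b(J)$. Hence
\[
\iint a\hat z^2=J+\Phi_b,\qquad b\iint a\hat z(a-1)=\Phi_b .
\]
The averages over $\theta_0$ of $\hat B^2$, $q\hat B$ and $p^2(\hat B-1)$ are $1+V$, $R/\beta$ and $-U/(2\beta^2)$, all evaluated at $tI$. The last one follows by integrating $p^2B=-p\dot B/\beta$ by parts. Since $zB=\hat z\hat B$, we obtain
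\[
\beta\Lambda=V\,(J+\Phi_b)-RJ-\frac{\kappa}{4\beta}UJ=J(W+cU)+\Phi_bV .
\]
This is (\ref{psi}).\qed

\section{Proof of Lemma~\ref{first}}\label{app-first}

\paragraph{A test for independence.}
Suppose that $H$ has a non-degenerate maximum $h_*>0$, and that its regular closed level curves fill a region on which $H$ takes all values in $(0,h_*)$. Put
\[
\mathsf M_s[f]=\iint fH^s,\qquad \mathsf E_s[f]=\mathsf M_s[f]/\mathsf M_s[1],
\]
where the integral is over that region and $s$ is large.

Multiply a relation $\sum_l\gamma_l\avg{f_l}+\gamma\,\Omega=0$ by the period. It extends analytically to all levels $h\in(0,h_*)$. Integrating against $h^s\,dh$ gives
\[
\mathsf M_s[1]\sum_l\gamma_l\mathsf E_s[f_l]+\gamma\,\frac{h_*^{s+1}}{s+1}=0 .
\]
Thus the functions $\avg{f_l}$ and $\Omega$ are linearly independent if two conditions hold: the $\mathsf E_s[f_l]$ are linearly independent rational functions of $s$, and $\mathsf M_s[1]$ continues to a meromorphic function with infinitely many poles.

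Laplace's method also gives
\begin{equation}\label{laplace}
\mathsf E_s[f]=\avg f(0)+C\avg f'(0)/s+O(s^{-2}),
\end{equation}
where $C>0$ does not depend on $f$.

\paragraph{Conditions (i) and (ii).}
Put $c_1=-\delta/9$, $I=\delta\xi$ and $J=2\delta^2\eta/(9\omega_1(0))$. We have $\Phi_1(J)=\omega_1(0)J^2/2+O(J^3)$. By (\ref{series}), a multiple of $\Psi_1$ is analytic in $(\xi,\eta,\delta)$ and reduces at $\delta=0$ to
\[
H=\xi\eta\,(\xi(1-\xi)-\eta).
\]
With $\eta=\xi w$, we get $H=\xi^3w(1-\xi-w)$. The logarithm of this function is strictly concave on the triangle where its three factors are positive. So $H$ has a single critical point there, a non-degenerate maximum. This proves (i) for small $\delta$.

Dirichlet's integral gives
\[
\mathsf M_s[\xi^e]=\frac{\Gamma(3s+2+e)\,\Gamma(s+1)^2}{\Gamma(5s+4+e)},\qquad \mathsf E_s[\eta]=\frac{3s+2}{5(5s+4)} .
\]
By the test, $1$, $\avg\eta$ and $\Omega$ are independent at $\delta=0$. Since $\omega_1'(0)\ne0$, a multiple of $\omega_1(J)-\omega_1(0)$ tends to $\eta$. This proves (ii).

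\paragraph{Condition (iii).}
The positivity statements follow from (\ref{series}), as $I=O(\delta)$. Put $\rho_e=\avg{\xi^e}/\avg\xi$. All error terms below are analytic in the rescaled area, so they may be differentiated. At $\delta=0$,
\[
\frac{\mathsf E_s[\xi^3]}{\mathsf E_s[\xi]}=\frac{3(3s+4)}{5(5s+6)} .
\]
By (\ref{laplace}), $\rho_3'(0)\ne0$.

Put $F=W+c_1U$. Up to a constant factor, the flow is $\dot I=F+\Phi_1'V$ and $\dot J=-JF'-\Phi_1V'$. The averages of $\dot J/J$ and of $\dot IV'/V$ vanish. Also $\Phi_1/J=\Phi_1'/2+O(\delta^4)$. Combining these facts gives
\[
\avg{F'-FV'/(2V)}=O(\delta^4).
\]
Since $V'/V=1/I-3/4+O(I)$, the expansions (\ref{series}) give
\[
F'-\frac{FV'}{2V}=\delta^2\Big[-\frac\xi3+\Big(\frac59+\frac{31}{108}\delta\Big)\xi^2-\frac{547}{576}\,\delta\,\xi^3\Big]+O(\delta^4).
\]
Hence $\rho_2=\text{const}+\frac{547}{320}\,\delta\rho_3+O(\delta^2)$. On the other hand, (\ref{series}) gives
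\[
G_{t,1}=\frac{t\delta}6\Big[\rho_2+t\delta\Big(\rho_2^2-\frac{85}{48}\rho_3\Big)\Big]+O(\delta^3).
\]
As $\rho_2'=O(\delta)$, we conclude that
\[
G_{t,1}'(0)=\frac{t\delta^2}{6}\,\rho_3'(0)\Big(\frac{547}{320}-\frac{85}{48}\,t\Big)+O(\delta^3).
\]
The last factor in parentheses is positive for $t=\frac12$ and negative for $t=2$.\qed

\section{Proof of Lemma~\ref{step}}\label{app-step}

We first show that $\Phi_*$ escapes every algebraic condition on its derivatives.

\begin{lemma}\label{trans}
No non-zero polynomial $\mathcal D$ satisfies $\mathcal D(J,\Phi_*,\Phi_*',\dots,\Phi_*^{(n)})\equiv0$.
\end{lemma}

\begin{proof}
As a function of the energy $h$, $\Phi_*$ is
\[
F(h)=\frac13\oint Q^3\,dP\qquad\text{on the curve}\qquad Q^2=2(h-g(P)).
\]
We have $J=F'$ and $\Phi_*'=F'/F''$, so the two systems of derivatives are related birationally. It therefore suffices to exclude a non-trivial equation $\mathcal D(F,\dots,F^{(n)})=0$ with constant coefficients.

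\emph{The vanishing cycles.}
The critical points of $g$ are $2\pi il$, for $l\in\Z$. They are non-degenerate, with distinct critical values $-2\pi il$. A root of $g(P)=h$ satisfies $dP/dh=1/(P+h)$, so it cannot escape to infinity along a bounded path. Thus cycles on the curves can be continued along every path that avoids $2\pi i\Z$, and the Picard-Lefschetz formula applies \cite{AGV88}.

For $\mathrm{Re}\,h>0$, the map $P\mapsto e^P-1-h$ sends the closed left half-plane into $\{\mathrm{Re}\,P\le-\mathrm{Re}\,h\}$, where it is a contraction. So exactly one root $P_-$ lies in the left half-plane, and none lies on the imaginary axis.

Fix $h_0>0$, and move $h$ along the segment from $h_0$ to $-2\pi il$. Two roots merge at $2\pi il$, arriving from opposite sides of the imaginary axis. One is $P_-$; call the other $P_l$. Along the segment, $P_l=\mathrm{Log}(1+h+P_l)+2\pi il$, with the principal logarithm. The roots $P_l$ are therefore distinct at $h_0$.

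The vanishing cycle $\delta_l$ is the lift of an arc from $P_-$ to $P_l$. Two such arcs share exactly one endpoint. Hence the intersection number $\delta_k\cdot\delta_l$ is odd for $k\ne l$.

Let $F_l=\frac13\oint_{\delta_l}Q^3dP$, as a germ at $h_0$. Translating $P$ shows that $F_l(h)=\pm F(h+2\pi il)$, so $F_l\not\equiv0$. Orient $\delta_0$ so that $F_0=F$. Continuation around $-2\pi il$ adds $\pm(\sum_k\gamma_k\,\delta_k\cdot\delta_l)F_l$ to $\sum_k\gamma_kF_k$.

\emph{Too many solutions.}
Take an odd $\ell\ge n+1$ and use the indices $0,\dots,\ell$. Modulo $2$, the intersection matrix has zero diagonal and all other entries equal to $1$. Its size is even, so its square is the identity modulo $2$, and it is invertible. If $\sum\gamma_kF_k=0$, continuation gives $\sum_k\gamma_k\,\delta_k\cdot\delta_l=0$ for every $l$. So $F_0,\dots,F_\ell$ are linearly independent.

Suppose that $F$ satisfies $\mathcal D=0$. The set of $\gamma\in\C^{\ell+1}$ for which $\sum\gamma_kF_k$ satisfies this equation is algebraic and contains $e_0$. By continuation, it is invariant under
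\[
\gamma\mapsto\gamma+\mu\Big(\sum_k\gamma_k\,\delta_k\cdot\delta_l\Big)e_l
\]
for all integers $\mu$, and hence for all complex $\mu$.

Apply these maps to $e_0$ for $l=1,\dots,\ell$ in turn, with independent small parameters. Since $\delta_0\cdot\delta_l\ne0$, the images fill a neighborhood of $e_0$ in the hyperplane $\gamma_0=1$. The algebraic set therefore contains this hyperplane.

At a point where the Wronskian of $F_1,\dots,F_{n+1}$ is non-zero, the derivatives up to order $n$ of the functions $F_0+\sum_{k\ge1}\gamma_kF_k$ fill $\C^{n+1}$. So $\mathcal D$ is the zero polynomial.\qed
\end{proof}

\paragraph{The required conditions are algebraic.}
For any analytic function $\Phi$ and any $J>0$, put
\[
k=\Phi'-\Phi/J,\qquad \lambda=2\Phi'-\Phi/J .
\]
Then $(k,J)$ is a critical point of $H=k((\lambda-k)J-\Phi(J))$, with Hessian determinant $\Delta=k(2J\Phi''-k)$. For $\Phi=\Phi_*$ and small $J>0$, both $k$ and $\Delta$ are positive, and the point is a non-degenerate maximum.

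At such a maximum, with value $h_*$, write
\[
\oint_{H=h_*-u}f\,dt=\frac{2\pi}{\sqrt\Delta}\sum_{i\ge0}a_i(f)\,u^i .
\]
By Laplace's method, $a_i(f)$ is a polynomial in $1/\Delta$ and in the Taylor coefficients of $f$ and $H$. For $f=k^e$ and $f=\Phi'/J$, it is therefore a rational function of $J,\Phi,\Phi',\dots$.

The independence in Lemma~\ref{step} means that these $D+2$ power series, together with the constant series $1$, are linearly independent. Equivalently, some minor of their coefficient matrix is non-zero. The condition $\avg k'(0)\ne0$ is also the non-vanishing of a rational function of $J,\Phi,\Phi',\dots$.

By Lemma~\ref{trans}, a rational function that is not identically zero is non-zero along $\Phi_*$ at all but isolated values of $J$. So it suffices to verify both conditions for \emph{one} choice of $\Phi$ and $\lambda$.

\paragraph{One example.}
Take $\Phi=1/J-1$ and $\lambda=0$. With $w=kJ$ and $v=1/J$,
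\[
H=wv(1-v-w),\qquad k=wv,\qquad \Phi'/J=-v^3,\qquad dk\,dJ=dw\,dv/v .
\]
On the triangle $w,v>0$, $w+v<1$, there is a single critical point, a non-degenerate maximum. We apply the test of Appendix~\ref{app-first}. Dirichlet's integral gives
\[
\mathsf M_s[1]=\frac{\Gamma(s)\,\Gamma(s+1)^2}{\Gamma(3s+2)},\qquad
\mathsf E_s[k^e]=\frac{(s)_e\,(s+1)_e}{(3s+2)_{2e}},\qquad
\mathsf E_s[v^3]=\frac{(s)_3}{(3s+2)_3},
\]
where $(s)_e=s(s+1)\cdots(s+e-1)$. The first function has infinitely many poles.

For $e\ge1$, the leftmost non-integer pole of $\mathsf E_s[k^e]$ is $-i/3$, where $i$ is the larger of the numbers $2e,2e+1$ not divisible by $3$. These values $i=2,5,7,8,11,\dots$ are distinct. For $\mathsf E_s[v^3]$ the value is $i=4$, and $\mathsf E_s[1]$ has no pole. So all these rational functions are linearly independent, and the test applies.

Finally, $\mathsf E_s[k]=s/(9s+6)$ has a non-zero coefficient of $1/s$. By (\ref{laplace}), $\avg k'(0)\ne0$.\qed

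\section{Proof of Lemma~\ref{kam}}\label{app-kam}

We show that a change of coordinates close to the identity reproduces the hypotheses with $\tau$ replaced by a fixed higher power of $\tau$. The exponents $\gamma_1,\gamma_2$ below depend only on $m$. The constants $C$ do not depend on $\tau$. We choose $L$ first, then an integer $\ell$, and $\tau_0$ last.

\paragraph{Avoiding resonances.}
By (\ref{twist}) and Cauchy's estimates, for each $k\in\Z^m\setminus\{0\}$ one derivative of $k\cdot\varpi$ of order less than $m$ has modulus at least $\tau/2$ throughout the interval $|K-K_*|\le\tau^{m+4}$. The elementary sublevel estimate \cite{Pya69} then shows that, for $\gamma<\tau/2$, the subset where $|k\cdot\varpi|<\gamma$ has measure at most $C(\gamma/\tau)^{1/(m-1)}$.

Sum over $0<|k|\le\tau^{-2}$. For a suitable $\gamma_1$, some point $K_1$ of the interval satisfies $|k\cdot\varpi(K_1)|\ge\tau^{\gamma_1}$ for all these $k$. The same bound, with a factor $\frac12$, holds on the complex disc $|K-K_1|<\rho:=\tau^{\gamma_1+5}$.

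\paragraph{Removing the oscillating part.}
Write $X=\varpi\cdot\partial_\varphi+\bar X+\tilde X$, where $\bar X$ is the $\varphi$-average of the perturbation. Let $\tilde X_\le$ consist of the Fourier modes of $\tilde X$ with $|k|\le\tau^{-2}$.

The equation $[Y,\varpi\cdot\partial_\varphi]=-\tilde X_\le$ is triangular. It is solved mode by mode, first for the $K$-component and then for the $\varphi$-components. Pull $X$ back by the time-one map of $Y$, and shrink the strip by $\tau/2\ell$ and the disc by $\rho/2\ell$.

The discarded modes are smaller than $|\tilde X|$ by a factor that is exponentially small in $1/\tau$. By Cauchy's estimates, the other new terms are at most $C\tau^{-\gamma_2}(|\bar X|+|\tilde X|)|\tilde X|$, and the change of coordinates is within $C\tau^{-\gamma_2}|\tilde X|$ of the identity in the $C^1$ norm. For $L\ge\gamma_2+2$, one step therefore reduces $|\tilde X|$ by a factor $\tau$.

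After $\ell$ steps, on the domain $|\mathrm{Im}\,\varphi|<\tau/2$, $|K-K_1|<\rho/2$, we have
\[
|\tilde X|\le2\tau^{L+\ell},\qquad |\bar X|\le2\tau^L .
\]

\paragraph{Removing the drift.}
Write $\bar X=(\bar f,\bar g)$. For real $K$, the torus $\{K=\text{const}\}$ is a closed hypersurface of $\R^{m+1}$, so the flux of $X$ through it is zero. Hence $\dot K$ vanishes somewhere on it, and $|\bar g(K)|\le2\tau^{L+\ell}$ for real $K$. By the two-constants theorem,
\[
|\bar g|\le\tau^{\vartheta(L+\ell)}\qquad\text{for }|K-K_1|<\rho/4,
\]
with an absolute constant $\vartheta>0$.

Put $\tau'=\tau^{\gamma_1+6}$, and replace $\varpi$ by $\varpi+\bar f$. If $\ell$ is large, the remaining perturbation is at most $\tau'^L$. If $L>m(\gamma_1+5)+2$, the derivatives of $\bar f$ of order less than $m$ at $K_1$ are $O(\tau^2)$. So (\ref{twist}) holds at $K_1$ with $\tau'$ in place of $\tau$. All hypotheses are reproduced.

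\paragraph{Convergence.}
Iterate, obtaining scales $\tau_n\to0$, centers $K_n$, and composite changes of coordinates $G_n$. The $n$-th change is within $\tau_n$ of the identity in the $C^1$ norm. So $G_n-\mathrm{id}$ has Lipschitz constant at most $\frac12$.

The embeddings $\varphi\mapsto G_n(\varphi,K_n)$ therefore converge uniformly to a bi-Lipschitz embedding of $\T^m$. The linear flow on the $n$-th torus solves the original equation up to an error $O(\tau_n^L)$. By Gronwall's inequality, the limit torus is invariant.\qed

\end{document}
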